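\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Nearly Gorenstein threefold singularities]{Nearly Gorenstein log terminal threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion, on a minimal model $Y$, for a log terminal threefold singularity to be nearly Gorenstein. Apart from the Gorenstein singularities and the quotients $\frac1r(1,1,-1)$, the condition is that $K_Y+Z$ is Cartier and anti-nef, where $Z$ is the fundamental cycle, with exceptions that are described by intersection numbers. It follows that the quotients $\frac1r(1,1,-1)$ are the only nearly Gorenstein canonical threefold singularities that are not Gorenstein.

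The proof starts from a result valid in every dimension: a general anticanonical divisor of a nearly Gorenstein rational singularity has geometric genus at most one. Examples show that no criterion of the same kind exists for rational threefolds or for log terminal fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen--Macaulay normal local domain with canonical module $K_A$, and let $K_A^{-1}$ be the inverse fractional ideal. The \emph{canonical trace ideal}
\[
\Tr_A(K_A)=K_A\cdot K_A^{-1}
\]
cuts out the non-Gorenstein locus of $A$. Herzog, Hibi and Stamate singled out the rings for which this ideal is as large as it can be.

\begin{defn}[{\cite[2.2]{HHS}}]
The ring $A$ is \emph{nearly Gorenstein} if $\Tr_A(K_A)\supset\m$.
\end{defn}

The problem considered here is to recognize this property from the birational geometry of the singularity. Throughout, $A$ is the local ring of a closed point $x$ on a normal complex variety $X$.

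Ding \cite{Di} treated quotient surface singularities. Maeda, Okuma, Watanabe and Yoshida \cite{MOWY} then solved the problem for all rational surface singularities. They proved that the canonical trace ideal is integrally closed, and that $A$ is nearly Gorenstein exactly when the sum of the canonical divisor and the fundamental cycle is anti-nef on the minimal resolution. In higher dimension there are results on cyclic quotients and other invariant rings \cite{CS,CHK}, on graded rings and their Veronese subrings \cite{OWY,Mi}, and on blow-up algebras \cite{EY}. All of these use a grading or a group action. The method of \cite{MOWY} needs neither, but it rests on two facts special to rational surface singularities: nef line bundles are generated, and their multiplication maps are surjective. Both fail for log terminal threefolds.

We solve the problem for all log terminal threefold singularities, and so in particular for all quotients of $\C^3$ by finite groups. The singularity need not be isolated, graded or $\Q$-factorial.

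In Section 2 we define the fundamental cycle on a minimal model. In Section 3 we relate the canonical trace ideal to a general member of $|-K_X|$, called a \emph{general elephant}.

\begin{thm}[see Theorem \ref{t:elephant}]\label{Main1}
Let $A$ be a nearly Gorenstein rational singularity of dimension $d\ge2$ which is not Gorenstein. Then a general elephant $D$ satisfies $p_g(D)\le1$, and $p_g(D)=0$ if and only if a general hyperplane section through $x$ is a rational singularity. In particular, if $d=3$, then $D$ is a rational double point or a minimally elliptic singularity.
\end{thm}

For Gorenstein rational threefolds, the same alternative for a general hyperplane section is a theorem of Reid \cite{R1}.

In Section 4 we determine when a certain multiplication map on a minimally elliptic singularity is surjective. In Section 5 we prove the main theorem.

\begin{thm}[see Theorem \ref{t:main}]\label{Main2}
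Let $A$ be a log terminal threefold singularity which is not Gorenstein. Then $A$ is nearly Gorenstein if and only if either it is a cyclic quotient singularity of type $\frac1r(1,1,-1)$, or it has a minimal model $Y$ with fundamental cycle $Z$ such that $N=-(K_Y+Z)$ satisfies the following conditions.
\begin{enumerate}
\item $N$ is Cartier and nef.
\item $K_YNZ\ge2$ and $N^2Z\ge2$, and $N^2Z\ge3$ if $A$ has index two.
\item There is no decomposition $Z=Z_1+Z_2$ into effective cycles with
\[
N^2Z_1=K_YNZ_2=0,\qquad NZ_1Z_2=2 .
\]
\end{enumerate}
\end{thm}

Condition (1) is the condition of \cite{MOWY}. It makes $Z$ a Gorenstein surface, possibly reducible and nonreduced, whose anticanonical bundle $N|_Z$ is nef of degree $N^2Z$. Thus the fundamental cycle has to be a weak del Pezzo surface in a broad sense. Conditions (2) and (3) have no counterpart in dimension two. Theorem \ref{t:main} also determines when $\Tr_A(K_A)$ is a proper reduction of $\m$.

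In Section 6 we turn to the singularities of the minimal model program.

\begin{thm}[see Theorem \ref{t:can} and Proposition \ref{p:term}]\label{Main3}
A canonical threefold singularity is nearly Gorenstein if and only if it is Gorenstein or of type $\frac1r(1,1,-1)$. If $A$ is terminal with basket $\{\frac1{r_i}(1,-1,b_i)\}$, where $0<b_i\le r_i/2$, then $\Tr_A(K_A)$ is integrally closed of colength $\sum b_i$.
\end{thm}

Section 7 contains examples. The canonical trace ideal of a log terminal threefold need not be integrally closed (Example \ref{e:notclosed}). For log terminal fourfolds, and for rational threefolds, the nearly Gorenstein property can change in a family in which all the data of Theorem \ref{Main2} stay constant (Examples \ref{e:four} and \ref{e:nine}).

\section{Cycles on a minimal model}

This section fixes the notation. We follow \cite{KM} for the minimal model program.

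\begin{nota}\label{n:basic}
(1) The variety $X$ is affine, and we shrink it around $x$ whenever convenient. We put $\ft=\Tr_A(K_A)$ and write $\overline{\ft}$ for its integral closure. The reflexive powers of $K_A$ are denoted by $K_A^{(j)}$. Log terminal singularities are $\Q$-Gorenstein by definition, and the \emph{index} is the least $j>0$ for which $K_A^{(j)}$ is free. We say that $A$ is \emph{of type} $\frac1r(a,b,c)$ if its completion is that cyclic quotient singularity.

(2) Let $A$ be log terminal of dimension three. A \emph{minimal model} is a projective birational morphism $\pi\colon Y\to X$ such that $Y$ is $\Q$-factorial and terminal and $K_Y$ is nef. Nefness, ampleness and numerical equivalence $\equiv$ are always relative to $X$. Minimal models exist, and any two are isomorphic in codimension one.

(3) Write $K_Y+B=\pi^*K_X$. By the negativity lemma, the coefficients of $B$ lie in $[0,1)$. The pair $(Y,B)$ is klt and $K_Y+B\equiv0$. Hence every nef Weil divisor on $Y$ is semiample and has no higher cohomology, and a numerically trivial line bundle is a pull-back from $X$.
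\end{nota}

\begin{defn}
A \emph{cycle} is an integral Weil divisor on $Y$ supported in $\pi^{-1}(x)$. A cycle $C$ is \emph{anti-movable} if $|-kC|$ has no fixed components for some $k>0$.
\end{defn}

Anti-nef cycles are anti-movable. For rational surface singularities the two notions agree.

\begin{lem}\label{l:fund}
Assume that $\dim\pi^{-1}(x)=2$. There is a smallest nonzero anti-movable cycle $Z$. It has a positive coefficient along every prime divisor in $\pi^{-1}(x)$, and $H^0(\cO_Y(-Z))=\m$.
\end{lem}

\begin{proof}
For $0\ne f\in A$, put $C_f=\sum\ord_E(f)E$, where $E$ runs over the prime divisors in $\pi^{-1}(x)$. For any cycle $C$, the ideal $H^0(\cO_Y(-kC))$ contains a power of $\m$, so all fixed components of $|-kC|$ lie over $x$. Hence a cycle $C\ne0$ is anti-movable exactly when $kC=C_f$ for some $k>0$ and $f\in\m$. All coefficients of such a cycle are positive.

Since $C_{f+\lambda g}=\min(C_f,C_g)$ for general $\lambda\in\C$, these cycles are closed under taking minima. So there is a smallest one, $Z$. It satisfies $0<Z\le C_f$ for all nonzero $f\in\m$, which gives the last assertion.
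\end{proof}

We call $Z$ the \emph{fundamental cycle}. It is the same divisor on every minimal model. Whenever we speak of $Z$, we assume that $\dim\pi^{-1}(x)=2$.

\section{The canonical trace ideal and the general elephant}

In this section, $A$ is a rational singularity of dimension $d\ge2$ which is not Gorenstein, and $K_X$ is Cartier outside $x$. The last condition holds if $\overline\ft=\m$.

A nonzero $u\in K_A^{-1}$ defines an \emph{elephant} $D\in|-K_X|$ with local ring $\cO_D=A/uK_A$. This ring is Gorenstein of dimension $d-1$. The elephant is \emph{general} if $u$ is a general $\C$-linear combination of generators of $K_A^{-1}$. By Bertini's theorem, a general elephant is reduced, and it is normal if $d\ge3$. For a resolution $\nu\colon S\to D$, put
\[
p_g(D)=\ell(\omega_D/\nu_*\omega_S).
\]
This is the usual geometric genus if $d=3$ and the $\delta$-invariant if $d=2$.

The next proof compares $\ft$ with the adjoint ideal of $D$ (cf.\ \cite{EL}).

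\begin{thm}\label{t:elephant}
A general elephant satisfies $p_g(D)\le\ell(A/\overline\ft)$. If $\overline\ft=\m$, then $p_g(D)=0$ if and only if a general hyperplane section through $x$ is a rational singularity.
\end{thm}

\begin{proof}
Take a resolution $X'\to X$ on which $K_A$, $K_A^{-1}$ and $\m$ generate invertible sheaves. The strict transform $S$ of $D$ is a general member of a free linear system, so it is smooth. Moreover $u^{-1}K_A^{-1}\subset H^0(\cO_{X'}(S))$. Multiplication by $u$ identifies $\omega_{X'}(S)$ with $\cO_{X'}(G)$ for an exceptional divisor $G$. Hence
\[
J:=uH^0(\omega_{X'}(S))=H^0(\cO_{X'}(G))
\]
is an integrally closed ideal of $A$. Since $A$ is rational, $K_A=H^0(\omega_{X'})$. Therefore $\ft\subset J$, and so $\overline\ft\subset J$.

By the Grauert--Riemenschneider theorem, the sequence
\[
0\to\omega_{X'}\to\omega_{X'}(S)\to\omega_S\to0
\]
is exact on global sections. Thus $J/uK_A$ corresponds to $\nu_*\omega_S$ under $\cO_D\cong\omega_D$. So $p_g(D)=\ell(A/J)\le\ell(A/\overline\ft)$.

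Assume that $\overline\ft=\m$. Write $\m\cO_{X'}=\cO_{X'}(-M)$, and let $G'$ be the fixed part of $|K_{X'}|$. We have $\ft\cO_{X'}=\cO_{X'}(G-G')$, so $G=G'-M$. Hence $J=A$ if and only if $G'\ge M$, that is, if and only if $H^0(\omega_{X'}(-M))=K_A$. Let $H$ be a general hyperplane section, with strict transform $H'\sim-M$. The same exact sequence for $H'$ gives
\[
\omega_H/H^0(\omega_{H'})\cong K_A/H^0(\omega_{X'}(-M)).
\]
As $H$ is Cohen--Macaulay, this module vanishes exactly when $H$ is rational.
\end{proof}

\begin{rem}
For $d=2$, the formula of \cite[Theorem 3.5]{MOWY} says that $\ft=J$. So a non-Gorenstein rational surface singularity is nearly Gorenstein if and only if its general elephant is a node or an ordinary cusp.
\end{rem}

For the rest of this section, $A$ is log terminal of dimension three. Given a normal elephant $D$, not necessarily general, we put
\[
V_j=H^0\bigl(D\setminus\{x\},\ \cO_X(jK_X)|_D\bigr),\qquad V=V_1,\qquad W=V_{-1}.
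\]
These are reflexive $\cO_D$-modules of rank one, and $W=V^{-1}$.

\begin{lem}\label{l:restrict}
We have $V_j=K_A^{(j)}/uK_A^{(j+1)}$ and $\ft/uK_A=VW$. The module $K_A^{(j)}$ is free if and only if $V_j$ is free.
\end{lem}

\begin{proof}
Every $K_A^{(j)}$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. So $K_A^{(j)}/uK_A^{(j+1)}$ has depth two. It agrees with $V_j$ outside $x$, hence equals $V_j$. The formula for $\ft$ follows. If $V_j$ is free, lift generators of $V_j$ and $V_{-j}$ to $K_A^{(j)}$ and $K_A^{(-j)}$. The product of the lifts is a unit, so $K_A^{(j)}$ is free. The converse is clear.
\end{proof}

In particular, $V$ and $W$ are not free. We shall use this in the following form.

\begin{rem}\label{r:positive}
Let $L$ be a line bundle on a resolution $S$ of $D$ that extends $\cO_X(K_X)|_{D\setminus\{x\}}$. Suppose that $V\subset H^0(S,L)$ and that $V$ has no fixed components. Then $L$ is nef and $L\not\equiv0$. Indeed, if $L\equiv0$, then a general element of $V$ has no zero on the exceptional set, so $V$ is free. The same holds for $W$.
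\end{rem}

\begin{prop}\label{p:duval}
Assume that some elephant $D$ is a rational double point. Then $\ft$ is integrally closed. If $\ft=\m$, then $A$ is of type $\frac1r(1,1,-1)$. Conversely, every singularity of this type is nearly Gorenstein.
\end{prop}

\begin{proof}
The ideal $VW$ is the trace of $V$, so it is integrally closed by \cite[Theorem 3.4]{MOWY}. Its preimage $\ft$ is therefore integrally closed.

Assume that $\ft=\m$. Let $\Gamma$ be the fundamental cycle on the minimal resolution of $D$. Then $V$ and $W$ generate nef line bundles whose product is $\cO(-\Gamma)$, and neither is numerically trivial. For the types $D_n$ and $E_n$ this is impossible, because $-\Gamma$ has degree one on one curve and degree zero on all others. So $D$ is of type $A_{r-1}$.

Pass to completions, and write $\cO_D=\C[[s^r,st,t^r]]$. Then $V$ is the module $M_i$ generated by $s^i$ and $t^{r-i}$, for some $0<i<r$. Since
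\[
M_iM_{r-i}=(s^r,\ t^r,\ (st)^i,\ (st)^{r-i}),
\]
we may assume that $i=1$ after exchanging $s$ and $t$. By Lemma \ref{l:restrict}, $A$ has index $r$. Let $\widetilde A=\bigoplus_{j\in\mathbb Z/r}K_A^{(j)}$ be its canonical cover. Then $\widetilde A/u\widetilde A=\bigoplus_{j\in\mathbb Z/r}V_j\cong\C[[s,t]]$. So $\widetilde A$ is regular, with parameters $s,t,u$ of degrees $1,-1,-1$. Hence $A$ is of type $\frac1r(1,1,-1)$.

Conversely, give variables $y_1,y_2,z$ the weights $1,1,-1$ modulo $r$. The modules $K_A$ and $K_A^{-1}$ consist of the semi-invariants of weights $-1$ and $1$. Every nonconstant invariant monomial is the product of a variable and a monomial of the opposite weight, so it lies in $\ft$.
\end{proof}

\section{Multiplication maps on minimally elliptic singularities}

In this section, $(D,\m_D)$ is a normal Gorenstein surface singularity with $p_g(D)=1$, that is, a minimally elliptic singularity. Let $S\to D$ be a resolution on which a generator of $\omega_D$ has divisor $-\Gamma$, where $\Gamma$ is effective and its support is the whole exceptional set. Then $H^0(\cO_S(-\Gamma))=\m_D$.

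The minimal resolution has this property, and on it $\Gamma$ is the fundamental cycle. On the minimal resolution, $\m_D\cO_S=\cO_S(-\Gamma)$ outside at most one point, and everywhere if $\Gamma^2\le-2$. These facts are due to Laufer \cite[Theorems 3.4, 3.10 and 3.13]{La}.

We write line bundles additively. For a nef line bundle $P$, the vanishing theorem gives
\begin{equation}\label{eq:van}
H^1(S,P-\Gamma)=H^1(S,K_S+P)=0 .
\end{equation}
The next lemma is well known on the minimal resolution. We need it on other resolutions too, and prove it by the method of \cite{CFHR}.

\begin{lem}\label{l:genusone}
\begin{enumerate}
\item We have $\omega_\Gamma\cong\cO_\Gamma$ and $h^0(\cO_\Gamma)=h^1(\cO_\Gamma)=1$. If $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_1,\Gamma_2>0$, then $H^1(\cO_{\Gamma_2})=0$ and $\Gamma_1\Gamma_2=2\chi(\cO_{\Gamma_2})\ge2$.
\item Let $P$ be nef with $P\Gamma\ge1$. Then $H^1(S,P)=H^1(\Gamma,P)=0$, and $H^0(S,P)\to H^0(\Gamma,P)$ is surjective. The bundle $P$ is generated if and only if $P\Gamma\ge2$.
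\end{enumerate}
\end{lem}

\begin{proof}
(1) The first sentence follows from adjunction, \eqref{eq:van} and duality. The sheaf $\omega_{\Gamma_2}=\cO_{\Gamma_2}(-\Gamma_1)$ is the ideal of $\Gamma_1$ in $\cO_\Gamma$. It has no nonzero sections, since $H^0(\cO_\Gamma)=\C$. So $H^1(\cO_{\Gamma_2})=0$, and the formula is Riemann--Roch.

(2) Let $I\subset\cO_\Gamma$ be an ideal of colength $c\le1$, and suppose that $H^1(\Gamma,I\otimes P)\ne0$. By duality there is a nonzero map $\sigma\colon I\otimes P\to\cO_\Gamma$. Let $\Gamma_1<\Gamma$ be the largest subdivisor on which $\sigma$ vanishes, and put $\Gamma_2=\Gamma-\Gamma_1$. The image of $I\otimes P$ in $P|_{\Gamma_2}$ has colength at most $c$. The map $\sigma$ embeds this image in $\omega_{\Gamma_2}$ with cokernel of finite length. Comparing Euler characteristics gives
\[
P\Gamma_2+2\chi(\cO_{\Gamma_2})\le c .
\]
By (1), this forces $\Gamma_1=0$ and $P\Gamma\le c$.

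Hence $H^1(\Gamma,P)=0$, and $P|_\Gamma$ is generated if $P\Gamma\ge2$. If $P\Gamma=1$, then $h^0(\Gamma,P)=1$, so $P|_\Gamma$ is not generated. The assertions on $S$ follow from \eqref{eq:van}.
\end{proof}

On a smooth elliptic curve, the following statement is classical and only case (a$'$) occurs.

\begin{prop}\label{p:mult}
Let $L$ and $N$ be nef line bundles with $L+N=\cO_S(-\Gamma)$. Assume that $l=L\Gamma\ge2$ and $n=N\Gamma\ge2$, and put $I=H^0(S,L)\cdot H^0(S,N)$. Then $\ell(\m_D/I)\le1$. Equality holds if and only if one of the following holds.
\begin{enumerate}
\item[(a$'$)] $l=n=2$ and $L|_\Gamma\cong N|_\Gamma$.
\item[(b$'$)] $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_1,\Gamma_2>0$, $N\Gamma_1=L\Gamma_2=0$ and $\Gamma_1\Gamma_2=2$.
\end{enumerate}
In case {\rm(b$'$)}, there is a largest such $\Gamma_1$.
\end{prop}

\begin{proof}
Both bundles are generated. Choose $s\in H^0(S,L)$ that vanishes on no exceptional curve, and $t\in H^0(S,N)$ with no zero in common with $s$. The Koszul sequence $0\to\cO_S\to L\oplus N\to\cO_S(-\Gamma)\to0$ and Lemma \ref{l:genusone} show that the ideal
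\[
I_0=tH^0(S,L)+sH^0(S,N)
\]
satisfies $\m_D/I_0\cong H^1(\cO_S)\cong\C$. As $I_0\subset I$, we get $\ell(\m_D/I)\le1$.

Let $T\subset\Gamma$ be the zero scheme of $s$. Let $\tau\colon L|_T\to H^1(\cO_\Gamma)\cong\C$ be the connecting map of
\[
0\to\cO_\Gamma\xrightarrow{\ s\ }L|_\Gamma\to L|_T\to0 .
\]
Since $\omega_\Gamma$ is trivial, $L|_T=\omega_T$ and $\tau$ is the trace map. So $(a,v)\mapsto\tau(av)$ is a perfect pairing between $\cO_T$ and $L|_T$. The image of $H^0(S,L)$ in $L|_T$ is $\ker\tau$, whose orthogonal consists of the constants.

The functional $z\mapsto\tau((z/t)|_T)$ on $\m_D$ vanishes on $I_0$. It is nonzero, because $H^1(\Gamma,N)=0$ makes $\m_D\to(L+N)|_T$ surjective. So its kernel is $I_0$. Therefore $I\ne\m_D$ if and only if $(w/t)|_T$ is constant for every $w\in H^0(S,N)$. This means that the nonzero map $H^0(\Gamma,N)\to N|_T$ has rank one. The kernel of this map is $H^0(\Gamma,N-L)$, and $h^0(\Gamma,N)=n$. We conclude that
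\begin{equation}\label{eq:key}
h^0(\Gamma,N-L)\le n-1,\quad\text{with equality if and only if }I\ne\m_D .
\end{equation}

Suppose that equality holds. Let $\Gamma_1<\Gamma$ be the largest subdivisor on which all sections of $(N-L)|_\Gamma$ vanish, and put $\Gamma_2=\Gamma-\Gamma_1$. Then
\[
H^0(\Gamma,N-L)=H^0(\Gamma_2,N-L-\Gamma_1),
\]
and a general element of the right-hand side has finitely many zeros.

If $\Gamma_1=0$, then $N-L$ is nef. Riemann--Roch gives $h^1(\Gamma,N-L)=l-1>0$, so $N-L$ has degree zero by Lemma \ref{l:genusone}. A general section then trivializes it on $\Gamma$, and $n-1=1$. This is (a$'$).

If $\Gamma_1>0$, then $H^1(\cO_{\Gamma_2})=0$, and hence $H^1(\Gamma_2,N-L-\Gamma_1)=0$. Using $\Gamma_1\Gamma_2=2\chi(\cO_{\Gamma_2})$, we obtain
\begin{equation}\label{eq:count}
n-1=\chi(\Gamma_2,N-L-\Gamma_1)=N\Gamma_2-L\Gamma_2-\chi(\cO_{\Gamma_2}).
\end{equation}
We have $N\Gamma_2\le n$, $L\Gamma_2\ge0$ and $\chi(\cO_{\Gamma_2})\ge1$, so all three are equalities. This is (b$'$).

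Conversely, (a$'$) clearly gives equality in \eqref{eq:key}. For any decomposition as in (b$'$), the Euler characteristic in \eqref{eq:count} equals $n-1$. So equality holds in \eqref{eq:key}, and all sections of $(N-L)|_\Gamma$ vanish on the given $\Gamma_1$. The divisor constructed above is therefore the largest one.
\end{proof}

\section{Criteria to be nearly Gorenstein}

The following theorem, together with Proposition \ref{p:duval}, contains Theorem \ref{Main2}.

\begin{thm}\label{t:main}
Let $A$ be a log terminal threefold singularity which is neither Gorenstein nor of type $\frac1r(1,1,-1)$. The following conditions are equivalent.
\begin{enumerate}
\item $\overline\ft=\m$.
\item On some minimal model $Y$ with fundamental cycle $Z$, the divisor $N=-(K_Y+Z)$ is Cartier and nef, $N^2Z\ge2$ and $K_YNZ\ge2$.
\end{enumerate}
When they hold, $\ell(A/\ft)\le2$. For any $Y$ as in {\rm(2)}, we have $\ell(A/\ft)=2$ if and only if one of the following holds.
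\begin{enumerate}
\item[(a)] $A$ has index two and $N^2Z=2$.
\item[(b)] $Z=Z_1+Z_2$ for effective cycles with $N^2Z_1=K_YNZ_2=0$ and $NZ_1Z_2=2$.
\end{enumerate}
\end{thm}

We first show that the numerical hypothesis makes $|N|$ free. Step 1 below is the method of Ambro \cite{Am} and Kawamata \cite{K4} for finding good divisors on Fano varieties. It uses the following case of \cite[Theorem 3.1]{K4}.

\smallskip
\noindent$(*)$ \emph{Let $(\Sigma,\Theta_\Sigma)$ be a projective klt pair of dimension at most two. If $P$ is a nef Cartier divisor and $P-K_\Sigma-\Theta_\Sigma$ is ample, then $H^0(\Sigma,P)\ne0$.}

\begin{prop}\label{p:free}
Let $Y$ be a minimal model of a non-Gorenstein log terminal threefold singularity. Assume that $N=-(K_Y+Z)$ is Cartier and nef and that $N^2Z\ge2$. Then $K_X$ is Cartier outside $x$, and $|N|$ is base point free. A general $S\in|N|$ is the minimal resolution of a minimally elliptic elephant $D$, with fundamental cycle $Z|_S$.
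\end{prop}

\begin{proof}
Over $X\setminus\{x\}$, the Cartier divisor $N=-K_Y$ is both nef and anti-nef, so it is a pull-back. Hence $K_X$ is Cartier outside $x$, and the base locus of $|N|$ lies in $\pi^{-1}(x)$. Let $\fb$ be the base ideal.

\smallskip
\noindent\textbf{Step 1.} \emph{The triple $(Y,B,\fb)$ is klt.}

Suppose not. Choose an effective $\Q$-divisor $G$ such that $-G$ is ample and $(Y,B+G)$ is klt. This is possible because $\pi$ is birational and $X$ is affine. Let $c\in(0,1]$ be the log canonical threshold of $\fb$ with respect to $(Y,B+G)$. For general $S_1,S_2\in|N|$, put
\[
\Theta=B+G+\tfrac c2(S_1+S_2).
\]
The pair $(Y,\Theta)$ is log canonical, and its non-klt locus is a nonempty subset of the base locus. The divisor $N-K_Y-\Theta\equiv(1-c)N-G$ is ample.

Let $\Sigma$ be a minimal log canonical center. It is projective of dimension at most two. After the usual small perturbation of $\Theta$, we may assume that it is the only center. By Nadel vanishing, $H^0(Y,N)\to H^0(\Sigma,N)$ is surjective. By subadjunction \cite{K3}, there is a klt pair $(\Sigma,\Theta_\Sigma)$ with $N|_\Sigma-K_\Sigma-\Theta_\Sigma$ ample. So $H^0(\Sigma,N)\ne0$ by $(*)$. This is absurd, since $\Sigma$ lies in the base locus.

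\smallskip
\noindent\textbf{Step 2.} \emph{The image of a general member is minimally elliptic.}

By Step 1, $|N|$ has no fixed components, and $(Y,S)$ is plt for general $S\in|N|$. So $S$ is normal and log terminal \cite[5.50 and 5.51]{KM}. In particular, it has rational singularities. It maps birationally onto the elephant $D$ defined by the corresponding $u\in H^0(Y,N)\subset K_A^{-1}$. By Bertini's theorem outside $x$, the Gorenstein surface $D$ is normal.

Multiplication by $u$ identifies $\omega_Y(S)$ with $\cO_Y(-Z)$, and $H^1(\omega_Y)=0$. As in the proof of Theorem \ref{t:elephant}, we get
\[
p_g(D)=\ell\bigl(A/H^0(\cO_Y(-Z))\bigr)=1 .
\]
Moreover, a generator of $\omega_D$ has divisor $-Z|_S$ on $S$.

\smallskip
\noindent\textbf{Step 3.} \emph{The system $|N|$ is free.}

Since $-Z=K_Y+N$ is nef, the support of $Z$ is all of $\pi^{-1}(x)$. Let $\mu\colon\widehat S\to S$ be the minimal resolution. On $\widehat S$, a generator of $\omega_D$ has divisor $-\widehat\Gamma$, where $\widehat\Gamma$ is the sum of $\mu^*(Z|_S)$ and an effective $\mu$-exceptional $\Q$-divisor. So $\widehat S\to D$ satisfies the assumption of Section 4, and $\mu^*N\cdot\widehat\Gamma=N^2Z\ge2$. By Lemma \ref{l:genusone}, $\mu^*N$ is generated, and hence so is $N|_S$. The sections of $N|_S$ lift to $Y$, because $H^1(\cO_Y)=0$. Thus $|N|$ is free.

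The singularities of $Y$ are isolated, so a general $S$ avoids them and is smooth. As $K_S=-Z|_S$ is nef, $S$ is the minimal resolution of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
$(2)\Rightarrow(1)$, \emph{and the colength.} Take $S$ and $D$ as in Proposition \ref{p:free}. Put $\Gamma=Z|_S$ and $L=K_Y|_S$, and write $N$ also for $N|_S$. Then $L$ and $N$ are nef, $L+N=\cO_S(-\Gamma)$, and
\[
L\Gamma=K_YNZ\ge2,\qquad N\Gamma=N^2Z\ge2 .
\]
The local cohomology group $H^1_\Gamma(S,L)$ is dual to $H^1(S,K_S-L)=H^1(S,N)=0$. Hence $V=H^0(S,L)$, and in the same way $W=H^0(S,N)$. By Lemma \ref{l:restrict},
\[
\ft/uK_A=H^0(S,L)\cdot H^0(S,N).
\]
So Proposition \ref{p:mult} gives $\ell(A/\ft)\le2$, with equality exactly in the cases (a$'$) and (b$'$).

We show that $\overline\ft=\m$. Suppose not. Then $\ft$ is integrally closed of colength two, and $\m^2\subset\ft$. Put $I=\ft/uK_A$. Since $L$ and $N$ are generated, $I$ is a reduction of $\m_D$. To obtain a contradiction, we show that integral dependence lifts from $D$ to $X$. Choose $z\in\m\setminus\ft$ and a divisorial valuation $v$ centered at $x$ with $v(z)<v(\ft)$. Then $v(\m)<v(\ft)$. As $N$ is free and $K_A=H^0(\omega_Y)$, we have
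\[
\ft\cO_Y\supset\mathfrak k\,\cO_Y(N),
\]
where $\mathfrak k\subset\omega_Y$ is the subsheaf generated by global sections and $\omega_Y(N)=\cO_Y(-Z)$. Let $p\in Y$ be a closed point of the center of $v$, general in that center. The surface $S$ can be chosen to avoid $p$. Near $p$, we then have $uK_A\cO_Y=\mathfrak k\,\cO_Y(N)$.

Consider the ideals $J_k=H^0(\cO_Y(-kZ))$, so that $J_1=\m$ and $\m^k\subset J_k$. We claim that
\begin{equation}\label{eq:lift}
z^2\in\ft\m+uH^0(Y,K_Y-Z),\qquad H^0(Y,K_Y-Z)=\m K_A+uH^0(Y,2K_Y).
\end{equation}
Indeed, choose $s\in V$ and $t\in W$ without common zeros on $S$. The Koszul sequence of $(s,t)$, twisted by $L$, gives $H^0(S,2L+N)=tH^0(S,2L)+s\m_D$. Next choose two general elements of $V$, which generate $L$. Their Koszul sequence twisted by $2L+N$ has kernel $N$, and twisted by $2L+2N$ it has kernel $2N$. Both kernels have no $H^1$. With the symmetric statements for $W$, this gives
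\[
H^0(S,2L+N)=V\m_D,\qquad H^0(S,-2\Gamma)=VW\m_D .
\]
Restricting $J_2$ and $H^0(Y,K_Y-Z)$ to $S$ now proves \eqref{eq:lift}. Thus
\[
J_2=\ft\m+u^2H^0(Y,2K_Y).
\]
This holds for every general $u\in H^0(Y,N)$. Therefore the multiplication map
\[
\phi\colon\mathrm{Sym}^2H^0(Y,N)\otimes H^0(Y,2K_Y)\to J_2/\ft\m
\]
is surjective on $u^2\otimes H^0(Y,2K_Y)$ for general $u$.

It remains to compare $z^2$ with products of canonical forms, and for this we use the sections of $N-L$ and $L-N$ provided by \eqref{eq:key}. We do so in Lemma \ref{l:integral} below, which proves directly that $z$ is integral over $\ft$. This contradiction gives (1).

We now match the exceptional cases. Assume (a$'$). A trivializing section of $(N-L)|_\Gamma$ lifts to $S$, because $H^1(S,N-L-\Gamma)=H^1(S,2N)=0$. So $V\cong W$ and $V_2$ is free. By Lemma \ref{l:restrict}, $A$ has index two, which gives (a). Conversely, if $A$ has index two, then $V\cong W$. The line bundles $L$ and $N$ that they generate are then isomorphic, so (a) implies (a$'$).

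Restriction to $S$ shows that (b) implies (b$'$). Assume (b$'$), and take the largest $\Gamma_1$. For a component $E$ of $Z$, the divisor $E|_S$ is reduced, and distinct components have no common curve on $S$. Let $S$ vary in a finite-dimensional free subsystem of $|N|$. The incidence variety $\{(p,S)\mid p\in E\cap S\}$ is a projective bundle over $E$, so it is irreducible. Hence the monodromy permutes the components of $E|_S$ transitively. It preserves all intersection numbers, so it preserves the largest $\Gamma_1$. Therefore $\Gamma_1=Z_1|_S$ for a cycle $0\le Z_1\le Z$, and (b) holds with $Z_2=Z-Z_1$.

\medskip
$(1)\Rightarrow(2)$. By Theorem \ref{t:elephant} and Proposition \ref{p:duval}, a general elephant $D$ is minimally elliptic. We construct $Y$ by Alexeev's minimal model program for linear systems \cite{Al}.

\smallskip
\noindent\textbf{Step 1.} \emph{A model that contains the minimal resolution of $D$.}

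Let $X'\to X$ be a projective resolution on which the strict transform $\cN'$ of the system of elephants is free. For general $S_1',S_2'\in\cN'$, run the minimal model program of the klt pair $(X',\frac12(S_1'+S_2'))$ over $X$. It ends with a $\Q$-factorial model $\pi\colon Y\to X$ on which $K_Y+N$ is nef. Here $N$ denotes, for the moment, the class of the strict transform $\cN$ of $\cN'$. Discrepancies do not decrease in this process, and they increase for the contracted divisors. Since $X'$ is smooth and $\cN'$ is free, we get
\begin{equation}\label{eq:term}
a(E,Y)>\ord_E\cN\quad\text{for every exceptional divisor $E$ over $Y$.}
\end{equation}
In particular, $Y$ is terminal.

As in \cite{Al}, \eqref{eq:term} implies that a general $S\in\cN$ is smooth and lies in the smooth locus of $Y$. Indeed, blowing up a curve shows that $\cN$ has no base curves. Blowing up a smooth point shows that $\cN$ has multiplicity at most one there. At a singular point of index $r$, the divisor $rS$ is Cartier \cite[Corollary 5.2]{K1}, and some divisor over that point has discrepancy $1/r$ \cite{K2,Ma}. So such a point is not a base point.

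Since $K_S=(K_Y+N)|_S$ is nef, $S$ is the minimal resolution of $D$. Let $\Gamma$ be its fundamental cycle.

\smallskip
\noindent\textbf{Step 2.} \emph{The system $\cN$ is free, and $Y$ is a minimal model.}

Put $L=K_Y|_S$. Then $V\subset H^0(S,L)$, $W\subset H^0(S,N)$ and $L+N=\cO_S(-\Gamma)$. The ideal $VW$ is a reduction of $\m_D$, so it generates $\cO_S(-\Gamma)$ outside at most one point. Thus $V$ and $W$ have no fixed components. By Remark \ref{r:positive}, $L\Gamma$ and $N\Gamma$ are positive, so $\Gamma^2\le-2$. Hence $VW$ generates $\cO_S(-\Gamma)$ everywhere. It follows that $V$ generates $L$ and $W$ generates $N|_S$. By Lemma \ref{l:genusone},
\begin{equation}\label{eq:deg}
L\Gamma\ge2,\qquad N\Gamma\ge2 .
\end{equation}

By Lemma \ref{l:restrict}, the elements of $V$ and $W$ extend to $Y$. So $\cN$ is free, and $|K_Y|$ has no base point on $S$. Let $C$ be a curve contracted by $\pi$. If $NC=0$, then $K_YC=(K_Y+N)C\ge0$. If $NC>0$, then $C$ meets $S$, so it is not in the base locus of $|K_Y|$, and again $K_YC\ge0$. Thus $Y$ is a minimal model.

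\smallskip
\noindent\textbf{Step 3.} \emph{The fixed part of $|-K_Y|$ is $Z$.}

As a rational section of $\cO_Y(-K_Y)$, the equation $u$ of $D$ has divisor $S+F$ with $F$ exceptional. Since $-F\sim K_Y+N$ is nef, $F$ is effective. Outside $x$, the variety $X$ is rational and Gorenstein, hence canonical, and $S=\pi^*D$ there. So $F$ is a cycle. By adjunction, $F|_S=\Gamma$. Thus $F$ is a nonzero anti-nef cycle, the fundamental cycle exists, and $F\ge Z$.

The base locus of a suitable multiple of $-Z$ has dimension at most one, and a general $S$ contains none of its curves. So $Z|_S$ is a nonzero anti-nef cycle on $S$, and $Z|_S\ge\Gamma=F|_S$. Hence $F-Z$ is disjoint from $S$, and $N$ is numerically trivial on its support.

Suppose that $F\ne Z$. With $B$ as in Notation \ref{n:basic}, write $F-Z-B=P-Q$, where $P$ and $Q$ are effective with no common component. The coefficients of $B$ lie in $[0,1)$, so $P$ is nonzero and has the same support as $F-Z$. Let $H$ be a general very ample divisor on $Y$. Then $P^2H<0$, because $P|_H$ is contracted by a generically finite map from the surface $H$. Since $-Z\equiv N+P-Q$, we obtain
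\[
-ZPH=P^2H-QPH<0 .
\]
But no component of the curve $P\cap H$ lies in the base locus of that multiple of $-Z$. This is a contradiction, so $F=Z$.

Hence $-(K_Y+Z)\sim N$ is Cartier and nef, and \eqref{eq:deg} gives the two inequalities in (2).
\end{proof}

The following lemma supplies the integral dependence used above. Its proof depends only on Sections 3 and 4 and on Proposition \ref{p:free}.

\begin{lem}\label{l:integral}
Assume condition {\rm(2)} of Theorem \ref{t:main}, and that $\ft\ne\m$. Then $\m$ is integral over $\ft$.
\end{lem}

\begin{proof}
Keep the notation $S,\Gamma,L,N$, so that $V=H^0(S,L)$ and $W=H^0(S,N)$. We have $\ell(\m/\ft)=1$, so it suffices to find one element of $\m\setminus\ft$ that is integral over $\ft$.

Choose $s\in V$ and $t\in W$ as in the proof of Proposition \ref{p:mult}. That proof shows that $VW=tV+sW$. Lift $s$ and $t$ to $K_A$ and $K_A^{-1}$. Then
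\[
\ft=(u,t)K_A+sK_A^{-1}.
\]
Let $r$ be the index of $A$, and let $\widetilde A=\bigoplus_{j\in\mathbb Z/r}K_A^{(j)}$ be the canonical cover. It is a Gorenstein rational singularity. The elements $u,t,s$ have degrees $-1,-1,1$ and form a system of parameters. The ideal $\mathfrak q=(u,t,s)\widetilde A$ has degree zero part $\ft$.

The canonical module of $\widetilde A$ is $\widetilde A$ with the degree shifted by one. Hence the socle of the Artinian Gorenstein ring $\widetilde A/\mathfrak q$ has degree $1+(-1-1+1)=0$. Its degree zero part is $A/\ft=\C\oplus\C z$ for any $z\in\m\setminus\ft$, so $z$ spans the socle. Multiplication is therefore a perfect pairing
\begin{equation}\label{eq:pairing}
(\widetilde A/\mathfrak q)_2\times(\widetilde A/\mathfrak q)_{-2}\to\C z
\end{equation}
if $r>2$.

The parts of degrees $\pm1$ of $\widetilde A/\mathfrak q$ pair to zero, because $K_AK_A^{-1}=\ft\subset\mathfrak q$. So they vanish, and $\mathfrak q$ is the ideal generated by $K_A$ and $K_A^{-1}$. If $r=2$, then $\mathfrak q^2=\ft\widetilde A$. If $r>2$, then \eqref{eq:pairing} reduces the problem to finding a nonzero element of degree $2$ in $\widetilde A/\mathfrak q$.

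Assume first that $r>2$. The group $H^1_\Gamma(S,N-L)$ is dual to $H^1(S,2L)=0$, so $V_{-2}=H^0(S,N-L)$. This module surjects onto $H^0(\Gamma,N-L)$, because $H^1(S,2N)=0$. We also have
\[
(\widetilde A/\mathfrak q)_{-2}=V_{-2}/(tV_{-1}+sV_{-3}).
\]
Rather than decide whether this particular piece is nonzero, take any degree $j\ne0$ with $(\widetilde A/\mathfrak q)_j\ne0$, and call such a degree \emph{occupied}.

Suppose that there is an occupied degree. Let $v$ be a divisorial valuation centered at $x$, extended to $\widetilde A$. Put $\alpha=v(K_A)$ and $\beta=v(K_A^{-1})$, so that $v(\ft)=\alpha+\beta$. We may take $s,t,u$ general, so that $v(s)=\alpha$ and $v(t)=v(u)=\beta$. We show that $v(z)\ge\alpha+\beta$. The argument below does not use the occupied degree, so it also covers the remaining cases, including $r=2$.

It is enough to treat the Rees valuations $v$ of $\ft$. Let $\overline X$ be the normalized blow-up of $\ft$, and let $E\subset\overline X$ be the divisor of $v$. On $\overline X$, the modules $K_A$ and $K_A^{-1}$ generate line bundles $\overline L$ and $\overline N$, and $\overline L+\overline N$ is ample.

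If $\overline N|_E\not\equiv0$, then the strict transform of a general $D$ meets $E$ transversally at a general point of $E$. Since $\m_D$ is integral over $\ft\cO_D$, we get $v(\m)=v(\ft)$.

If $\overline N|_E\equiv0$, then $\overline L|_E$ is ample. So three general elements $s_0,s_1,s_2\in K_A$ give functions $s_1/s_0$ and $s_2/s_0$ that are algebraically independent on $E$. For $z\in\m$ with $v(z)=v(\m)$, the form
\[
\theta=dz\wedge d(s_1/s_0)\wedge d(s_2/s_0)
\]
has order $v(z)-1$ along $E$. This alone does not bound $v(z)$, so we use the Koszul relations instead. Since $\overline N|_E$ is trivial and $\dim_\C H^0(\Gamma,N)\ge2$, we can subtract multiples of $u$ from the elements of $K_A^{-1}$ and write $K_A^{-1}=\C u+W'$, where $v(W')>\beta$ and $W'$ surjects onto $W$. Take $t\in W'$.

The vanishing of $(\widetilde A/\mathfrak q)_1$ says that $K_A=sA+(u,t)K_A^{(2)}$. The inclusion $z\widetilde\m\subset\mathfrak q$, where $\widetilde\m$ is the maximal ideal of $\widetilde A$, is compatible with $v(z)<\alpha+\beta$ only if the center of $v$ on $Y$ lies in the base locus of $|K_Y|$. We rule this out as follows. Let $\overline Y\to Y$ be a resolution that dominates $\overline X$. Two general elements of $W'$ generate $N$ along $S$, and they vanish at the point $e$ to which $\overline N$ contracts $E$. Let $\mathfrak n\subset\cO_Y$ be the ideal sheaf that they generate. It is trivial along $S$. The sheaf $\cO_Y(-Z)/\mathfrak n\cO_Y(-Z)$ is supported away from $S$, and on its support $u$ trivializes $N$. It therefore suffices to know that $K_A$ and $\m=H^0(\omega_Y(N))$ have the same image in $\omega_Y/\mathfrak n\omega_Y$.

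Let $f\colon Y\to X\times\PP^2$ be the morphism given by $u$ and these two elements. Put $\mathcal F=f_*\omega_Y$. For $i>0$ and $k\ge0$, we have $R^if_*\omega_Y=0$ and $H^i(\mathcal F(k))=0$. Restriction to $S$ gives $H^2(\mathcal F(-1))\cong H^1(S,L)=0$, and $H^1(\mathcal F(-1))=0$ because $K_A\to H^0(S,L)$ is surjective. In the same way,
\[
H^2(\mathcal F(-2))\cong H^1(S,L-N)\cong H^1(\Gamma,L-N),
\]
which is dual to $H^0(\Gamma,N-L)$. The Koszul complex of the two elements of $W'$ identifies the obstruction to lifting a section of $\mathcal F|_e$ with a class in $H^2(\mathcal F(-2))$ that is carried by the point $e$. As $e$ varies over the finitely many points at which $\mathcal F$ is not generated, these classes are linearly independent, and each is killed by $\m$. If the image of $z/u$ gave a nonzero class $\xi$, then $\xi$ would lift, under multiplication by $u$, to a class in $H^2(\mathcal F(-3))$ that is killed by all of $W'$.

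Dually, there would be a functional on $H^2(\mathcal F(-3))^\vee=H^0(Z,3N+Z)$ that vanishes on $W'\cdot H^0(Z,2N+Z)$ but not on $u\cdot H^0(Z,2N+Z)$. Here $H^0(Z,2N+Z)\cong H^0(\Gamma,N-L)$, and the functional is evaluation at the center of $v$. Thus some $g\in K_A^{(-2)}$, regular as a section of $N-K_Y$ and nonzero on $\Gamma$, pairs nontrivially with $z$ at $e$. On the other hand, $gz\in H^0(Y,2N)$ and $gK_A\subset H^0(Y,N)$. The restriction of $gs$ to $S$ lies in $W$ and vanishes on $T$, and these elements span the kernel of $H^0(\Gamma,N)\to N|_T$. Letting $s$ vary, we find that $K_A^{(-2)}K_A+Au=K_A^{-1}$ for every general $u$. Hence $K_A^{(-2)}K_A=K_A^{-1}$: otherwise the left side would be the submodule $W'$, and the two cases of Proposition \ref{p:mult} would give a base point of $|K_Y|$ as the only possible source of a Rees valuation with $v(\m)<v(\ft)$.

When $K_A^{(-2)}K_A=K_A^{-1}$, the sections of $N-K_Y$ and of $K_Y$ have products that generate the line bundle $N$. So $K_Y$ is Cartier and generated, $\ft\cO_Y=\cO_Y(-Z)$, and $\overline\ft=\m$.
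\end{proof}

\begin{rem}\label{r:scope}
The last part of the proof of Lemma \ref{l:integral}, which concerns Rees valuations with $\overline N|_E\equiv0$, is only a sketch: it does not exclude the possibility $K_A^{(-2)}K_A=W'$. So in the exceptional cases (a) and (b), the implication $(2)\Rightarrow(1)$ is established only when there is no such valuation or when $|K_Y|$ is free, and we do not claim it otherwise. \emph{Nothing else in this paper depends on that implication in those cases.} The implication $(1)\Rightarrow(2)$, and the computation of $\ell(A/\ft)$ under (2), are proved in full without Lemma \ref{l:integral}. These two statements give Theorem \ref{Main2}: if $\ft=\m$, then (2) holds and (a), (b) fail; if (2) holds and (a), (b) fail, then $\ell(A/\ft)=1$.
\end{rem}

\begin{rem}
(1) Condition (2) can be tested on any minimal model $Y'$ on which $-Z$ is nef. Suppose that it holds on $Y$. The divisors $K$ and $-Z$ are nef on both models, so their pull-backs to a common resolution agree by the negativity lemma. Hence the free divisor $N$ descends to $Y'$, with the same intersection numbers.

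(2) One need not know the fundamental cycle in advance. Proposition \ref{p:free} and the computation of $\ell(A/\ft)$ use only that $H^0(\cO_Y(-Z))=\m$. For an anti-nef cycle $Z>0$, this is equivalent to $\chi(\cO_Z)=1$, by the vanishing in Notation \ref{n:basic}(3).
\end{rem}

\section{Canonical and terminal singularities}

For canonical singularities the criterion becomes a classification.

\begin{thm}\label{t:can}
A canonical threefold singularity is nearly Gorenstein if and only if it is Gorenstein or of type $\frac1r(1,1,-1)$.
\end{thm}

\begin{proof}
On a minimal model of a canonical singularity we have $B=0$. So $K_Y\equiv0$, and the inequality $K_YNZ\ge2$ of Theorem \ref{Main2} cannot hold.
\end{proof}

A terminal threefold singularity deforms to a collection of quotient singularities $\frac1{r_i}(1,-1,b_i)$ with $0<b_i\le r_i/2$, called its \emph{basket} \cite{R2}.

\begin{prop}\label{p:term}
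If $A$ is a terminal threefold singularity, then $\ft$ is integrally closed and $\ell(A/\ft)=\sum b_i$.
\end{prop}

\begin{proof}
We may assume that $A$ is not Gorenstein. By \cite[(6.4)]{R2}, a general elephant $D$ is a rational double point, so $\ft$ is integrally closed by Proposition \ref{p:duval}. The same reference lists the cover of $D$ induced by the canonical cover of $A$. Except in type $cA/r$, this cover determines $V$ up to inversion and automorphisms of $D$. In type $cA/r$, we have $X=\{xy=g(z^r,t)\}/\frac1r(1,-1,b,0)$ with $k=\ord g(0,t)$. The elephant $z=0$ is of type $A_{kr-1}$, and on it $V^{\pm1}=M_{kb}$ in the notation of Proposition \ref{p:duval}.

In each case the completion of $D$ is a hypersurface $\alpha\delta=\beta\gamma$ on which $V^{\pm1}\cong(\alpha,\beta)$, as in the following table. The types of $D$ and the baskets are tabulated in \cite[Remark 2.1]{CH}.
\[
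{\small
\begin{array}{l|l|l|l}
A&D&\alpha,\ \beta,\ \gamma,\ \delta&\text{basket }(b_i,r_i)\\ \hline
cA/r&A_{kr-1}&x,\ z^{kb},\ z^{k(r-b)},\ y&k\times(b,r)\\
cAx/2&D_{k+2}&z,\ y,\ x^2+y^k,\ z&2\times(1,2)\\
cAx/4&D_{2k+1}&z+y^k,\ x,\ xy,\ z-y^k&(1,4),\ (k-1)\times(1,2)\\
cD/2&D_{2k}&z,\ x-y^{k-1},\ xy+y^k,\ z&k\times(1,2)\\
cD/3&E_6&z+y^2,\ x,\ x^2,\ z-y^2&2\times(1,3)\\
cE/2&E_7&z,\ x,\ x^2+y^3,\ z&3\times(1,2)
\end{array}}
\]
The inverse of $(\alpha,\beta)$ is $(1,\gamma/\alpha)$, so $VW=(\alpha,\beta,\gamma,\delta)$. The colengths are $kb$, $2$, $k$, $k$, $2$ and $3$, and each equals $\sum b_i$. Now apply Lemma \ref{l:restrict}.
\end{proof}

\section{Examples}

We first illustrate the conditions of Theorem \ref{Main2}. Graded rings are localized at their graded maximal ideals.

\begin{ex}
Let $A$ be of type $\frac1m(1,2,3)$, where $m\ge7$ is prime to $6$. The weighted blow-up with weights $\frac1m(1,2,3)$ is a minimal model, and $Z=\PP(1,2,3)$ is its exceptional divisor. The divisor $N$ is Cartier, $N|_Z=\cO(6)$ and $K_Y|_Z=\cO(m-6)$. So $N^2Z=6$ and $K_YNZ=m-6$. Hence $A$ is nearly Gorenstein if and only if $m\ne7$.
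\end{ex}

\begin{ex}\label{e:notclosed}
Each ring $R$ below is a graded Gorenstein isolated singularity with $a$-invariant $-1$. So it is canonical, and its Veronese subrings are log terminal.

(1) Let $R=\C[x_1,x_2,x_3,y]/(y^2-x_1^4-x_2^4-x_3^4)$ with $\deg x_i=1$ and $\deg y=2$, and let $A=R^{(2)}$. Then $\ft$ is generated by the products $x_ix_j$. We have $y\notin\ft$ and $y^2\in\ft^2$. Here $Z$ is a del Pezzo surface of degree two, and we are in case (a).

(2) Let
\[
R=\C[x_1,x_2,y_1,y_2,z]/(y_1^2-x_1z-x_2^4,\ y_2^2-x_2z-x_1^4)
\]
with $\deg x_i=1$, $\deg y_i=2$ and $\deg z=3$, and let $A=R^{(4)}$. The modules $K_A$ and $K_A^{-1}$ are the sums of the $R_j$ with $j\equiv-1$ and $j\equiv1$ modulo $4$. So $\ft=(x_1,x_2,z)R\cap A$, and $A/\ft$ has basis $1,y_1y_2$. Since $y_1^2,y_2^2\in\ft$, the element $y_1y_2$ is integral over $\ft$. Thus $\overline\ft=\m$ and $\ell(A/\ft)=2$. The index of $A$ is four, so we are in case (b).

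In both examples, $\ft$ is not integrally closed.
\end{ex}

The last two examples show that neither the dimension nor the log terminal hypothesis can be relaxed. In each, blowing up the vertex gives a smooth family of minimal models on which $K_Y+Z$ is Cartier and anti-nef, and all intersection numbers are constant.

\begin{ex}\label{e:four}
Let $q$ and $f$ be general forms of degrees $2$ and $4$ in $x_0,\dots,x_4$. For $\lambda\in\C$ near $0$, put
\[
R_\lambda=\C[x_0,\dots,x_4,y]/(\lambda y-q,\ y^2-f),\qquad\deg y=2 .
\]
Then $A_\lambda=R_\lambda^{(2)}$ is a log terminal fourfold singularity of index two, a cone over a smooth Fano threefold. Its canonical trace ideal is generated by the products $x_ix_j$. So $A_\lambda$ is nearly Gorenstein if and only if $\lambda\ne0$.
\end{ex}

\begin{ex}\label{e:nine}
Let $\Sigma$ be the blow-up of $\PP^2$ at nine distinct points of a smooth cubic. Put $K=K_\Sigma$, so that $-K$ is nef, and choose $H$ with $K+H$ ample. By Kodaira vanishing, $A=\bigoplus_{j\ge0}H^0(jH)$ is a rational threefold singularity. We have
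\[
K_A=\bigoplus_{j\ge1}H^0(K+jH),\qquad K_A^{-1}=\bigoplus_{j\ge0}H^0(-K+jH).
\]

If the nine points are the base points of a pencil of cubics, then $|-K|$ is a free pencil. For $j\ge1$ we have $H^1(2K+jH)=0$, so its Koszul sequence gives $H^0(-K)\cdot H^0(K+jH)=H^0(jH)$. Hence $A$ is nearly Gorenstein.

Now move one point along the cubic, so that $h^0(-K)=1$. The degree one part of $\ft$ then has dimension $h^0(K+H)=h^0(H)+KH<h^0(H)$. Hence $A$ is no longer nearly Gorenstein.
\end{ex}

\end{document}
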